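\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sg}{sg}

\title{Restricted Covariograms of Arbitrary Planar Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_K(x)=V(K\cap(K+x))$ be the covariogram of a convex body $K$. Averkov and Bianchi proved that a planar body of class $\mathcal C^2_+$ is determined, up to translations and reflections, by the values of $g_K$ near the origin (or near the boundary of the support of $g_K$) and near one pair of points for each local symmetry of $K$. We prove this for all planar convex bodies, with no assumption of smoothness or strict convexity. In particular, a planar body without local symmetries is determined by the germ of its covariogram at the origin. For data near the boundary of the support we find exactly which of the additional points are needed. We also answer two questions of the same authors in dimensions $d\ge3$: the covariogram near the boundary of its support does not determine the local shape of a smooth body, while the covariogram near the origin determines most bodies in the sense of Baire category.

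\medskip\noindent
\emph{Mathematics Subject Classification:} 52A10, 52A20, 52A22, 52A38, 60D05.

\noindent
\emph{Key words and phrases:} convex body, covariogram, cross covariogram, local symmetry, genericity, geometric tomography.
\end{abstract}

\section{Introduction}

To a convex body $K\subseteq\E^d$ one associates its \emph{covariogram}
\[
g_K(x)=V(K\cap(K+x))=(\one_K*\one_{-K})(x),\qquad x\in\E^d .
\]
This function records the distribution of the chord lengths of $K$ in each direction. It is positive precisely in the interior of the \emph{difference body} $DK=K+(-K)$. We call $K$ and $H$ \emph{equivalent} if $H$ is a translate of $K$ or of $-K$. Matheron \cite{M86} asked whether bodies with equal covariograms must be equivalent.

In the plane they must. After the work of Nagel \cite{N} on polygons, of Bianchi, Segala and Vol\v ci\v c \cite{BSV} on $\mathcal C^2_+$ bodies, and of Bianchi \cite{B05} on bodies that are not strictly convex or not $\mathcal C^1$, the proof was completed by Averkov and Bianchi \cite{AB09}. There are counterexamples for $d\ge4$ \cite{B05}, and a recent preprint of Liu, Lu, Sun and Yang \cite{LLSY} gives a positive answer for $d=3$. See \cite{B23} for a survey. All these results assume that the whole covariogram is known.

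The question of which part of $g_K$ suffices was studied by Averkov and Bianchi in \cite{AB07}. We use the following conditions from that paper, where $K,H$ are convex bodies and $X\subseteq\E^d$.
\begin{description}
\item[$\GC(X)$] The functions $g_K$ and $g_H$ agree on an open set containing $X$.
\item[$\GC'(X)$] The difference $g_K-g_H$ is constant on an open set containing $X$.
\item[$\LC$] Near each of its boundary points $K$ coincides with a translate of $H$ or of $-H$, and the same is true with $K$ and $H$ exchanged.
\end{description}

A \emph{local symmetry} of a planar convex body $K$ is a pair of non-degenerate closed boundary arcs $\Gamma$ and $2c-\Gamma$, where $c\in\inter K$, which have disjoint relative interiors and are not contained in a larger such pair. The point $c$ is its \emph{centre}. If $p,q$ are the endpoints of $\Gamma$, we call $\pm(p+q-2c)$ the \emph{midpoints} of the local symmetry; they bisect the chords of the arcs $\pm2(\Gamma-c)$ of $\bd DK$. A local symmetry is \emph{flat} if its arcs are segments, and \emph{curved} otherwise.

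Let $X_0$ be the set of the midpoints of the local symmetries of $K$, with one restriction. If $K$ has parallel edges of different lengths, the shorter edge forms a flat local symmetry with infinitely many subsegments of the longer one. Of these we retain only the subsegments that are concentric with the longer edge or share an endpoint with it. The set $X_0$ is then at most countable, and for strictly convex $K$ it is the set used in \cite{AB07}.

\begin{theorem}\label{main}
Let $K$ and $H$ be arbitrary planar convex bodies. If $\GC(X_0\cup\bd DK)$ or $\GC(X_0\cup\{o\})$ holds, then $K$ and $H$ are equivalent.
\end{theorem}

For $K\in\mathcal C^2_+$ this is \cite[Theorem~1]{AB07}. Theorem~\ref{main} also contains the planar solution of Matheron's problem \cite{B05,AB09}. Our proof relies on neither result. The case $X_0=\emptyset$ gives the next statement, which was posed for strictly convex bodies as an open question after Corollary~2 of \cite{AB07}.

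\begin{corollary}\label{cor}
Let $K$ and $H$ be planar convex bodies, and let $K$ have no local symmetries. Then each of the conditions $\GC(\{o\})$ and $\GC(\bd DK)$ implies that $K$ and $H$ are equivalent.
\end{corollary}

The analogous statement is false for $d\ge4$. If $T_1,T_2$ are simplices of dimension at least two, then $T_1\times T_2$ has no parallel facets, and yet it has the same covariogram as the non-equivalent body $T_1\times(-T_2)$; see \cite{B05}. We do not know whether the analogue holds for $d=3$.

By \cite[Remark~11]{AB07}, deleting two pairs of points from $X_0$ can destroy uniqueness. We can say exactly which deletions are harmless. Let $K$ be not centrally symmetric, and take $2k\ge2$ distinct curved local symmetries $(\Gamma_i,\Gamma_i')$ with centres $c_i$. Label them so that $\Gamma_1,\dots,\Gamma_{2k},\Gamma_1',\dots,\Gamma_{2k}'$ are in cyclic order along $\bd K$. We call this family \emph{balanced} if
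\[
c_1-c_2+c_3-\dots-c_{2k}=o .
\]
By convention, a centrally symmetric body has no balanced families.

\begin{theorem}\label{exact}
For a planar convex body $K$ and a set $X_1\subseteq X_0$ the following are equivalent.
\begin{enumerate}[I.]
\item Every convex body $H$ satisfying $\GC(X_1\cup\bd DK)$ is equivalent to $K$.
\item Every balanced family of local symmetries of $K$ has a member with a midpoint in $X_1$.
\end{enumerate}
\end{theorem}

Thus the data near $\bd DK$ alone determine $K$ if and only if $K$ has no balanced family.

In \cite[Theorem~5]{AB07} it is shown that $\GC(\bd DK)$ implies $\LC$ for planar $\mathcal C^2_+$ bodies, and the same implication for $\mathcal C^2_+$ bodies in higher dimensions is left open.

\begin{theorem}\label{lc}
The following statements hold.
\begin{enumerate}[I.]
\item For arbitrary planar convex bodies, each of $\GC(\bd DK)$ and $\GC'(\{o\})$ implies $\LC$.
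\item For every $d\ge3$ there are bodies $K,H\subseteq\E^d$ of class $\mathcal C^\infty_+$ that satisfy $\GC(\bd DK)$ but not $\LC$.
\end{enumerate}
\end{theorem}

Finally, a property holds for \emph{most} convex bodies if the exceptions form a meager set with respect to the Hausdorff metric. The next result was obtained for $d=2$ in \cite[Theorem~6]{AB07}, where its validity for $d\ge3$ is asked.

\begin{theorem}\label{generic}
Let $d\ge2$. For most convex bodies $K\subseteq\E^d$, every convex body $H$ satisfying $\GC(\{o\})$ is equivalent to $K$.
\end{theorem}

Section~3 contains the central step, a local uniqueness result for the convolution of two planar convex sets. Theorem~\ref{lc} is proved in Section~4, and Theorems~\ref{main} and~\ref{exact} in Section~5. Section~6, which is independent of Sections~3--5, is devoted to Theorem~\ref{generic}.

\section{Background from convexity and topology}

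Our reference for convex bodies is \cite{S}. We write $\B^d$ for the unit ball, $h_K$ for the support function, $F_K(u)$ for the face with outer normal $u$, and $\sigma_K$ for the surface area measure. By Minkowski's theorem, a finite measure on the sphere with centroid $o$ that is not concentrated on a great subsphere equals $\sigma_K$ for a body $K$. Up to translations, $K$ is unique and depends continuously on the measure. By the Brunn--Minkowski theorem, $V(L)\le V(\frac12DL)$, with equality only if the body $L$ is a translate of $\frac12DL$. An \emph{edge} of a planar body is a one-dimensional face.

We shall use Matheron's formula \cite{M75}
\begin{equation}\label{bright}
\frac{\partial^+}{\partial t}\,g_K(tu)\Big|_{t=0}=-V_{d-1}(K|u^\perp),\qquad |u|=1 .
\end{equation}
For $y$ close to $x\in DK$, the set $K\cap(K+y)$ lies in any prescribed neighbourhood of $K\cap(K+x)$. Hence $g_K$ near $x$ depends only on the parts of $K$ near $K\cap(K+x)$ and near $K\cap(K-x)$. We refer to this fact as \emph{localization}.

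We need three further classical results.
\begin{description}
\item[Theorem of supports] (Titchmarsh and Lions; see \cite[Theorem~4.3.3]{H}). For integrable functions $\phi,\psi$ with compact supports, $\conv\supp(\phi*\psi)=\conv\supp\phi+\conv\supp\psi$.
\item[Separation theorem] (\cite[Theorem~V.14.3]{Ne}). If a closed set separates two points of the plane, then so does one of its components. Taking preimages under the nearest point map, one sees that the same holds with a closed triangle in place of the plane.
\item[Boundary bumping] (\cite[Chapter~V]{Na}). If $W$ is a proper open subset of a compact connected metric space $E$, then the closure of each component of $W$ meets $E\setminus W$.
\end{description}

We close with some remarks on a planar body $K$ that is not centrally symmetric. For a boundary arc $\Gamma$ other than a segment, let $\omega(\Gamma)$ be the interior of the set of outer unit normals at points of $\relint\Gamma$. This is a non-empty open arc of the circle. If $2c-\Gamma\subseteq\bd K$ and $u\in\omega(\Gamma)$ is not normal to an edge, then $c$ is the midpoint of the points $F_K(u)$ and $F_K(-u)$. Therefore distinct arcs of curved local symmetries have disjoint sets $\omega(\Gamma)$. This defines their cyclic order and shows that $X_0$ is at most countable.

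Let $c\in\inter K$, and let $\Gamma$ be a non-degenerate component of $\bd K\cap(2c-\bd K)$. Then $\Gamma$ and $2c-\Gamma$ are disjoint. They form a local symmetry if they are not segments, and also if one of them is a whole edge of $K$. Indeed, in both cases a larger symmetric pair would have the same centre.

\section{Local determination of two convex arcs}

In this section points are written as $x=(x_1,x_2)$. A \emph{cup} is the epigraph $A$ of a convex function $f_A:\R\to\R$ with $f_A(s)/|s|\to\infty$ as $|s|\to\infty$. Let $A[m]$ be the face of $A$ in its supporting line of slope $m$. We say that $m$ is a \emph{slope of $A$ at $a$} if $a\in A[m]$. The sum of two cups is a cup, and $(A+B)[m]=A[m]+B[m]$.

\begin{proposition}\label{local}
Let $A,B,\tilde A,\tilde B$ be cups that lie in $\{x_2\ge0\}$ and contain $o$. Suppose that $o$ is an extreme point of $A+B$ and that $\one_A*\one_B=\one_{\tilde A}*\one_{\tilde B}$ near $o$. Then, after possibly exchanging $\tilde A$ and $\tilde B$, we have $A=\tilde A$ and $B=\tilde B$ near $o$.
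\end{proposition}

The convolution $\one_A*\one_B$ is a \emph{cross covariogram}. Global uniqueness results for cross covariograms, of polygons and of $\mathcal C^8_+$ bodies, are due to Bianchi \cite{B09b,B16}.

\subsection*{Two maps determined by the convolution}

Fix cups $A,B$ and put $S=A+B$. For $a\in\bd A$ and $b\in\bd B$, let $\sg(a,b)=1$ if all slopes of $A$ at $a$ exceed all slopes of $B$ at $b$, and let $\sg(a,b)=-1$ in the opposite situation. In the remaining case there is a common slope, which means that $a+b\in\bd S$, and we put $\sg(a,b)=0$. The function $\sg$ is locally constant where it is non-zero.

Let $x\in\inter S$. The convex function $s\mapsto f_A(s)+f_B(x_1-s)$ takes the value $x_2$ at exactly two points $s_-<s_+$. They depend continuously on $x$, and the one-sided derivatives of the function are negative at $s_-$ and positive at $s_+$. So $x$ has exactly two representations as a sum of points of $\bd A$ and $\bd B$, and they are distinguished by their signs:
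\begin{equation}\label{two}
x=a^+(x)+b^-(x)=a^-(x)+b^+(x),\qquad \sg(a^\pm(x),b^\mp(x))=\pm1 .
\end{equation}
Here $a^\pm$ has abscissa $s_\pm$, and $b^\pm$ has abscissa $t_\pm=x_1-s_\mp$. Put
\[
v(x)=a^+-a^-=b^+-b^-,\qquad m(x)=v_2(x)/v_1(x).
\]
The function $v_1$ is positive, continuous, and increasing in $x_2$. At most one of the parallel chords $[a^-,a^+]$ and $[b^-,b^+]$ lies in the boundary of its cup, since $x\notin\bd S$. The mean value theorem, applied to both chords, gives
\begin{equation}\label{mean}
m(x)\text{ is a slope of $S$ at a point with abscissa in }[x_1-v_1(x),\,x_1+v_1(x)].
\end{equation}
Differentiating $(\one_A*\one_B)(x)=\int(x_2-f_A(s)-f_B(x_1-s))_+\,\dd s$ we obtain, as in \cite{M86},
\begin{equation}\label{grad}
\nabla(\one_A*\one_B)=(-v_2,v_1).
\end{equation}
The convolution therefore determines the maps
\[
T_\pm x=x\pm v(x)=a^\pm(x)+b^\pm(x)\in S .
\]
Put $\kappa_\pm(x)=\sg(a^\pm(x),b^\pm(x))$, so that $\kappa_\pm(x)=0$ if and only if $T_\pm x\in\bd S$.

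We shall show that the convolution also determines the pair of functions $(\kappa_-,\kappa_+)$ up to one common sign. Iteration of $T_\pm$ will then identify the two arcs.

\begin{lemma}\label{jac}
At almost every $x\in\inter S$ the map $T_+$ is differentiable and its Jacobian has the sign $-\kappa_-(x)\kappa_+(x)$.
\end{lemma}

\begin{proof}
Outside countably many translates of $\bd A$ and $\bd B$, the derivatives $\alpha_\pm=f_A'(s_\pm)$ and $\beta_\pm=f_B'(t_\pm)$ exist. By \eqref{two}, $\alpha_+>\beta_-$ and $\beta_+>\alpha_-$. Implicit differentiation gives
\[
\dd s_+=\frac{\dd x_2-\beta_-\dd x_1}{\alpha_+-\beta_-},\qquad
\dd t_+=\frac{\dd x_2-\alpha_-\dd x_1}{\beta_+-\alpha_-}.
\]
Since $\dd T_+=(1,\alpha_+)\,\dd s_++(1,\beta_+)\,\dd t_+$, the Jacobian equals
\[
-\frac{(\alpha_+-\beta_+)(\alpha_--\beta_-)}{(\alpha_+-\beta_-)(\beta_+-\alpha_-)} .\qedhere
\]
\end{proof}

This is a form of Matheron's identity for $1+\det\nabla^2g_K$. Its sign also plays a key role in \cite{AB09}.

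\begin{lemma}\label{step}
Let $x\in\inter S$ and $y=T_+x$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item $y\in\bd S$, and every slope of $S$ at $y$ is greater than $m(x)$.
\item $y\in\inter S$, $m(y)>m(x)$ and $v_1(y)<v_1(x)$.
\item $y\in\inter S$ and $v(y)=v(x)$. Moreover, $b^+(x)\in B[m(x)]$ if $\kappa_+(x)=1$, and $a^+(x)\in A[m(x)]$ if $\kappa_+(x)=-1$.
\end{enumerate}
The same is true for $T_-,a^-,b^-,\kappa_-$, with the inequalities between slopes reversed.
\end{lemma}

\begin{proof}
If $y\in\bd S$, a slope of $S$ at $y$ is a slope of $A$ at $a^+(x)$ and of $B$ at $b^+(x)$. It is at least $m(x)$, and equality would put both chords in the boundaries. This gives (a).

Let $y\in\inter S$. By symmetry we may assume $\kappa_+(x)=1$. Then \eqref{two} yields $a^+(y)=a^+(x)$ and $b^-(y)=b^+(x)$. On $B$ the chord for $y$ starts where the chord for $x$ ends, so $m(y)\ge m(x)$. On $A$ the two chords have the same right endpoint, so $m(y)>m(x)$ forces $v_1(y)<v_1(x)$. If $m(y)=m(x)$, both chords of $B$ lie in $B[m(x)]$. Then $[a^-(x),a^+(x)]$ is not contained in $\bd A$, its line meets $\bd A$ in only two points, and $v(y)=v(x)$. Reflection in the vertical axis gives the statement for $T_-$.
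\end{proof}

\begin{lemma}\label{null}
Given finitely many pairs of cups $(A_j,B_j)$, put $C(m)=\bigcup_j(A_j[m]-B_j[m])$. The set $N$ of points that lie in $C(m)$ for at least two values of $m$ has one-dimensional Hausdorff measure zero. In particular, a connected subset of $N$ has at most one point.
\end{lemma}

\begin{proof}
Fix $j$ and consider those $m$ for which $A_j[m]$ and $B_j[m]$ are points. Their abscissae are non-decreasing in $m$, and hence are $1$-Lipschitz functions of their sum $\tau$. Extend these to Lipschitz functions $s,t$ on $\R$, and define the locally Lipschitz curve
\[
\gamma=(s,f_{A_j}\circ s)-(t,f_{B_j}\circ t).
\]
If $\tau$ corresponds to $m$, then $f_{A_j}\circ s-ms$ and $f_{B_j}\circ t-mt$ attain their minima at $\tau$. So, unless $\tau$ belongs to a fixed null set, $\gamma'(\tau)$ exists and is a multiple of $(1,m)$. For each of the countably many remaining $m$, the set $A_j[m]-B_j[m]$ is a segment of slope $m$, which we parametrize affinely.

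We have obtained countably many locally Lipschitz curves. The images of null sets, and of the sets where the derivative vanishes, have length zero by the area formula. Every other point of $N$ has the form $\gamma(\tau)=\bar\gamma(\bar\tau)$, where $\gamma,\bar\gamma$ are two of the curves, possibly the same, and $\gamma'(\tau)$, $\bar\gamma'(\bar\tau)$ are linearly independent. Such a pair $(\tau,\bar\tau)$ is an isolated solution of this equation, so there are only countably many.
\end{proof}

For $\rho>0$ put $\Omega_\rho=\{x\in\inter S:|x_1|+v_1(x)\le\rho\}$.

\begin{lemma}\label{conn}
The set $G_\rho$ of those $x\in\Omega_\rho$ for which $\kappa_-(x)$ and $\kappa_+(x)$ are not both zero is connected or empty.
\end{lemma}

\begin{proof}
Let $z(t)$ be the point of $\bd S$ with abscissa $t$. For $c\in\E^2$ put
\[
J_c=\{t\in\R: z(t)=a+b\text{ and }a-b=c\text{ for some }a\in A,\ b\in B\}.
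\]
If $t\in J_c$, then $c\in A[m]-B[m]$ for every slope $m$ of $S$ at $z(t)$. By convexity,
\begin{equation}\label{flat}
\text{if $t,t'\in J_c$, $t<t'$ and $[z(t),z(t')]\subseteq\bd S$, then $[t,t']\subseteq J_c$.}
\end{equation}
Consider the triangle $\Delta=\{\zeta=(\zeta_-,\zeta_+):-\rho\le\zeta_-\le\zeta_+\le\rho\}$ and its subsets
\[
Z=\{\zeta:\zeta_-,\zeta_+\in J_c\text{ for some }c\},\qquad
Z_0=\{\zeta:[\zeta_-,\zeta_+]\subseteq J_c\text{ for some }c\}.
\]
Both are compact, because the vectors $c$ that occur are bounded. Both contain the diagonal $\zeta_-=\zeta_+$.

We first show that $G_\rho$ is a continuous image of $\Delta\setminus Z$. Write $\zeta_\pm=y_1\pm\eta$ with $\eta>0$, let $\varphi(s)=f_A(s)+f_B(y_1-s)$, and put
\[
y_2=\min_s\max\{\varphi(s),\varphi(s+\eta)\}.
\]
This is a finite convex function of $(y_1,\eta)$, so $y=y(\zeta)=(y_1,y_2)\in S$ depends continuously on $\zeta$. The equation $\varphi(s)=\varphi(s+\eta)$ has a solution, and the minimum is attained at every solution. If $y\in\bd S$, then $\varphi$ is constant on $[s,s+\eta]$. The corresponding arcs of $A$ and $B$ are then parallel segments of equal length, and $\zeta\in Z_0$. If $y\in\inter S$, then $v_1(y)=\eta$, so $y\in\Omega_\rho$ and $T_\pm y$ has abscissa $\zeta_\pm$. Every point of $\Omega_\rho$ arises in this way.

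Suppose that $\zeta_\pm\in J_c$, and write $z(\zeta_\pm)=\bar a^\pm+\bar b^\pm$ with $\bar a^\pm-\bar b^\pm=c$. The midpoint of $z(\zeta_-)$ and $z(\zeta_+)$ is $\bar a^++\bar b^-=\bar a^-+\bar b^+$, and $\bar a^+-\bar a^-$ has abscissa $\eta$. Hence this midpoint is $y$. If $y\in\inter S$, it follows that
\begin{equation}\label{cunique}
\kappa_-(y)=\kappa_+(y)=0,\qquad c=a^+(y)-b^+(y).
\end{equation}
Conversely, \eqref{cunique} implies $\zeta_\pm\in J_c$. Thus $G_\rho=y(\Delta\setminus Z)$.

Next we describe the components of $Z$. By \eqref{cunique}, on $Z\setminus Z_0$ the vector $c=c(\zeta)$ is unique and depends continuously on $\zeta$. By \eqref{flat} it lies in $A[m]-B[m]$ for two different $m$. So, by Lemma~\ref{null}, it is constant on connected subsets of $Z\setminus Z_0$.

Fix $\zeta\in Z\setminus Z_0$, put $c=c(\zeta)$, and let $I_\pm$ be the component of $J_c\cap[-\rho,\rho]$ containing $\zeta_\pm$. These two compact intervals are disjoint. For $\zeta'\in R:=I_-\times I_+$ we have $y(\zeta')\in\inter S$ by \eqref{flat}. Hence $c$ is the only vector with $\zeta'_\pm\in J_c$, and so $\zeta'\notin Z_0$. Therefore $R$ is the component of $Z\setminus Z_0$ containing $\zeta$. Since $R$ is compact, boundary bumping shows that it is a component of $Z$. So each component of $Z$ is such a rectangle or lies in $Z_0$.

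The set $\Delta\setminus R$ is connected, since each of its points is joined to the diagonal by a horizontal or vertical segment missing $R$. The set $\Delta\setminus Z_0$ is empty or star-shaped with respect to $(-\rho,\rho)$. Thus no component of $Z$ separates two points of $\Delta\setminus Z$. By the separation theorem, $\Delta\setminus Z$ is connected or empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We mark the objects belonging to $(\tilde A,\tilde B)$ with a tilde. Let $U$ be an open disc about $o$ on which the convolutions agree. Then $S\cap U=\tilde S\cap U$, and $v=\tilde v$ on $U\cap\inter S$ by \eqref{grad}. The extreme point $o$ has only one decomposition in $A+B$, and only one in $\tilde A+\tilde B$. Hence $a^\pm(x),b^\pm(x),\tilde a^\pm(x),\tilde b^\pm(x)$ tend to $o$ as $x\to o$.

Since $v_1$ is positive, continuous and increasing in $x_2$, the sets $\Omega_\rho$ shrink to $o$ as $\rho\to0$. Fix $\rho$ such that $U$ contains the closure of $\Omega=\Omega_\rho$, the sets $T_\pm\Omega$, and the arc of $\bd S$ over $[-\rho,\rho]$.

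\emph{Step 1: the signs.}
On $\Omega$ the functions $\kappa_\pm$ and $\tilde\kappa_\pm$ have the same zeros. Lemma~\ref{jac} and the local constancy of non-zero signs give $\kappa_-\kappa_+=\tilde\kappa_-\tilde\kappa_+$ on $\Omega$. So there is a locally constant function $\eps:G_\rho\to\{-1,1\}$ with $(\tilde\kappa_-,\tilde\kappa_+)=\eps\cdot(\kappa_-,\kappa_+)$. It is constant by Lemma~\ref{conn}. Exchanging $\tilde A$ and $\tilde B$ changes the signs of $\tilde\kappa_\pm$, so we may assume
\begin{equation}\label{signs}
\kappa_-=\tilde\kappa_-,\qquad \kappa_+=\tilde\kappa_+\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2: an invariant.}
For $x\in U\cap\inter S$ put
\[
\delta(x)=a^+-\tilde a^+=a^--\tilde a^-=\tilde b^+-b^+=\tilde b^--b^- ,
\]
and let $C(m)=(A[m]-\tilde A[m])\cup(\tilde B[m]-B[m])$. Let $x\in\Omega$ and $y=T_\pm x$. The same case of Lemma~\ref{step} occurs for both pairs of cups, and we have the following.
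\begin{enumerate}[(i)]
\item In case (a), $\delta(x)\in C(m)$ for every slope $m$ of $S$ at $y$. Indeed, $y=a^\pm+b^\pm=\tilde a^\pm+\tilde b^\pm$ lies in $S[m]$ and in $\tilde S[m]$.
\item In cases (b) and (c), $\delta(y)=\delta(x)$. Indeed, let $\kappa$ be the common sign $\kappa_\pm(x)=\tilde\kappa_\pm(x)$. By \eqref{two}, $a^\kappa(y)=a^\pm(x)$ and $\tilde a^\kappa(y)=\tilde a^\pm(x)$.
\item In case (c), $\delta(x)\in C(m(x))$, by Lemma~\ref{step} and \eqref{signs}.
\end{enumerate}
Passing to the limit in \eqref{two}, we also get:
\begin{enumerate}
\item[(iv)] If points of $\Omega$ at which $\delta$ has a fixed value converge to $y\in\bd S$, then this value lies in $C(m)$ for every slope $m$ of $S$ at $y$.
\end{enumerate}

\emph{Step 3: if $x\in\inter S$ and $|x_1|+2v_1(x)\le\rho$, then $\delta(x)\in C(m)$ for a slope $m$ of $S$ at a point whose abscissa is within $2v_1(x)$ of $x_1$.}
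Consider
\[
Q=\{y\in\Omega:\ |y_1-x_1|\le v_1(x),\ v_1(y)\le v_1(x),\ \delta(y)=\delta(x)\}.
\]
If $Q$ has a limit point on $\bd S$, we use (iv). Otherwise $Q$ is compact, and we choose $y\in Q$ with $v_1(y)$ minimal. Let $y'=T_+y$ if $y_1\le x_1$, and $y'=T_-y$ otherwise. Then $|y'_1-x_1|\le v_1(x)$. In case (b) we would have $y'\in Q$, contrary to minimality. In case (a) we use (i), and in case (c) we use (iii) and \eqref{mean}.

\emph{Step 4: two different slopes.}
Put $r=\rho/8$, and let $x\in\inter S$ satisfy $|x_1|<r$ and $v_1(x)<r$. We claim that $\delta(x)\in C(m_+)$ for some $m_+\ge m(x)$, where equality occurs only if $m_+$ is a slope of $S$ at a point with positive abscissa.

Starting from $x^0=x$, put $x^{n+1}=T_+x^n$ as long as $x^n\in\inter S$ and $x^n_1<5r$. Along the interior points of this sequence $v_1$ does not increase, so they satisfy $|x^n_1|+2v_1(x^n)\le\rho$. Moreover, $m(x^n)$ does not decrease and $\delta(x^n)=\delta(x)$. There are three possibilities.

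If the sequence reaches $\bd S$, the claim follows from (i) and Lemma~\ref{step}(a).

If it reaches an interior point with abscissa at least $5r$, Step~3 provides a slope $m_+$ at a point with abscissa greater than $3r$. By \eqref{mean}, $m(x)$ is a slope at a point with abscissa less than $2r$. Hence $m_+\ge m(x)$, as required.

If it is infinite, then its abscissae converge and $v_1(x^n)\to0$. So case (b) occurs at least once, and $x^n$ converges to a point $y\in\bd S$. By \eqref{mean}, $m_+=\lim m(x^n)>m(x)$ is a slope of $S$ at $y$, and (iv) proves the claim.

In the same way, $T_-$ gives $m_-\le m(x)$ with $\delta(x)\in C(m_-)$, where equality occurs only if $m_-$ is a slope at a point with negative abscissa. If $m_-=m_+$, then $o$ lies in the relative interior of an edge of $S$, which is excluded. Thus $\delta(x)$ belongs to the set $N$ of Lemma~\ref{null} for the pairs $(A,\tilde A)$ and $(\tilde B,B)$.

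\emph{Step 5: conclusion.}
For small $\eta>0$, the continuous map $\delta$ sends the convex set $2\eta\B^2\cap\inter S$ into $N$. So it is constant there, and letting $x\to o$ shows that the constant is $o$.

Let $a\in\bd A$, with $|a|<\eta$, be a point at which $A$ has only one slope. Since $o$ is an extreme point of $B\subseteq S$, there is $b\in\bd B$ with $|b|<\eta$ and $\sg(a,b)\ne0$. Then $x=a+b\in\inter S$, and $a$ is one of the points $a^\pm(x)=\tilde a^\pm(x)\in\bd\tilde A$. Such points $a$ are dense in $\bd A$ near $o$, so $f_A=f_{\tilde A}$ near $0$. The same argument applies to $B$.
\end{proof}

\section{Covariogram data and the condition $\LC$}

Let $K$ be a planar convex body and $x\in\inter DK\setminus\{o\}$. Let $P_K(x)$ be the set of vectors $v$ with $\det(x,v)>0$ such that some translate of $[o,x]+[o,v]$ has all its vertices in $\bd K$. The next lemma is the non-smooth form of Matheron's gradient formula; compare \cite{M86,MRS}.

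\begin{lemma}\label{par}
The set $P_K(x)$ is a point or a segment. It is a segment if and only if $K$ has an edge parallel to $x$ and longer than $|x|$. For every $y\in\E^2$,
\[
\frac{\partial^+}{\partial t}\,g_K(x+ty)\Big|_{t=0}=-\max_{v\in P_K(x)}\det(y,v).
\]
Thus $P_K(x)$ and the directional derivatives of $g_K$ at $x$ determine each other.
\end{lemma}

\begin{proof}
Let $E^+,E^-$ be the faces of $L=K\cap(K+x)$ on which $\det(x,\cdot)$ is maximal and minimal. A line parallel to $x$ meets $\inter L$ if and only if it meets $\inter K$ in an interval longer than $|x|$. Hence $\bd K\cap(\bd K+x)=E^+\cup E^-$ and $P_K(x)=E^+-E^-$, which gives the first two assertions. The rest of $\bd L$ consists of an open arc $\Gamma\subseteq\inter K$ and an open arc in $\inter(K+x)$.

If intervals $[\alpha,\beta]$ and $[\alpha',\beta']$ have a common interior point, the length of $[\alpha,\beta]\cap[\alpha'+t,\beta'+t]$ has right derivative $\one_{\{\beta'<\beta\}}-\one_{\{\alpha'\ge\alpha\}}$ at $t=0$. Integrating over the lines parallel to $y$, and writing $n$ for the outer normal of $L$, we see that the required derivative is
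\[
\int_\Gamma\langle y,n\rangle+\int_{E^+\cup E^-}\min\{0,\langle y,n\rangle\}.
\]
This is the minimum of $\int\langle y,n\rangle$ over the arcs of $\bd L$ that contain $\Gamma$ and have endpoints $w^\pm\in E^\pm$. For such an arc the integral equals $-\det(y,w^+-w^-)$.
\end{proof}

Suppose that $DK=DH$, and let $L\in\{\pm K,\pm H\}$. An extreme point $z$ of $DK$ has a unique decomposition
\[
z=a_L(z)+a_{-L}(z),\qquad a_L(z)\in L,\quad a_{-L}(z)\in -L .
\]
Here $a_{-L}(z)=-a_L(-z)$. The map $a_L$ is continuous on the compact set of extreme points of $DK$. It maps this set onto the set of extreme points of $L$, as one sees by considering endpoints of faces. Put
\[
\delta_\pm(z)=a_K(z)-a_{\pm H}(z),
\]
and note that $\delta_\pm(-z)=\delta_\pm(z)$. We say that $z$ has \emph{type} $\eps\in\{+,-\}$ if $K$ and $\eps H+\delta_\eps(z)$ coincide near $a_K(z)$ and near $a_K(-z)$. A point may have both types.

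\begin{lemma}\label{types}
If planar convex bodies $K,H$ satisfy $\GC(\bd DK)$ or $\GC'(\{o\})$, then $DK=DH$ and every extreme point $z$ of $DK$ has a type.
\end{lemma}

\begin{proof}
We first check that $DK=DH$ and that $\GC(\{z\})$ holds. Under $\GC(\bd DK)$ this is clear. Under $\GC'(\{o\})$ we exchange the roles of the sides of inscribed parallelograms, as in \cite[Section~3]{AB07}. By \eqref{bright} the bodies have the same widths, so $DK=DH$. The sets $K\cap(K+z)$ and $H\cap(H+z)$ are points. Hence, for $x\in\inter DK$ near $z$, the sets $P_K(x)$ and $P_H(x)$ consist of short vectors. For short $v\ne o$, Lemma~\ref{par} gives $P_K(v)=P_H(v)$, and therefore
\[
v\in P_K(x)\iff -x\in P_K(v)\iff -x\in P_H(v)\iff v\in P_H(x).
\]
So the directional derivatives of $g_K-g_H$ vanish in $\inter DK$ near $z$. Since $g_K-g_H$ is continuous and vanishes outside $\inter DK$, we get $\GC(\{z\})$.

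Choose linear coordinates in which $z=(0,-1)$ and a supporting line of $DK$ at $z$ is horizontal.

Suppose first that the chord $[a_K(z),a_K(-z)]$ lies in $\bd K$. By Lemma~\ref{par}, applied at $\lambda z$ as $\lambda\uparrow1$, the body $H$ also has an edge that is a translate of $[o,z]$. After translations and reflections, both bodies have the edge $[o,-z]$ and lie in $\{x_1\ge0,\ 0\le x_2\le1\}$. The upper boundary of $K$ is then the graph of a non-increasing function $\varphi$. If $k,k'\in K$ and $k-k'$ has abscissa $s\ge0$, then $k_2-k'_2\le\varphi(k_1)\le\varphi(s)$. Since $K\subseteq DK$, the upper boundary of $K$ is that of $DK\cap\{x_1\ge0\}$. Likewise, its lower boundary is that of $(DK-z)\cap\{x_1\ge0\}$. The same holds for $H$. So the original bodies are equivalent, and $z$ has a type. The case in which $[a_H(z),a_H(-z)]\subseteq\bd H$ is symmetric.

Otherwise the positive vertical axis enters the interior of each of the four bodies $L-a_L(z)$, where $L=K,-K,H,-H$. Near $o$ these bodies therefore coincide with cups $A,B,\tilde A,\tilde B\subseteq\{x_2\ge0\}$. The convex sets $A\cap(-B)$ and $\tilde A\cap(-\tilde B)$ reduce to $\{o\}$, since the decompositions of $z$ are unique. By localization,
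\[
(\one_A*\one_B)(x)=g_K(z+x)=g_H(z+x)=(\one_{\tilde A}*\one_{\tilde B})(x)
\]
for small $x$. In particular $A+B$ coincides with $DK-z$ near $o$, so $o$ is one of its extreme points. Proposition~\ref{local} now says that $z$ has a type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lc} (Part~I)]
At extreme points of $K$ and $H$ the required coincidence is given by Lemma~\ref{types}. Any other boundary point of $K$ lies in the relative interior of an edge. Since $DK=DH$, one of $\pm H$ has an edge with the same outer normal. The same is true with $K$ and $H$ exchanged.
\end{proof}

The next construction is a local version of the product construction in \cite{B05}.

\begin{proof}[Proof of Theorem~\ref{lc} (Part~II)]
Write $\xi=(\xi_1,\xi')\in\R\times\R^{d-2}$. There is an $o$-symmetric $\mathcal C^\infty_+$ body $M$ with $h_M(\xi,-1)=1+|\xi|^2/2$ for $\xi$ in an open ball $W$ about $0$. Indeed, this function differs from $\sqrt{1+|\xi|^2}$ by $O(|\xi|^4)$, so a cut-off at a small scale yields a $\mathcal C^2$-small perturbation of $h_{\B^d}$.

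Choose $\eta>0$ with $Q=\{|\xi_1|\le\eta,\ |\xi'|\le\eta\}\subseteq W$. Let $\theta$ be a smooth function, compactly supported in $W$ and equal to $1$ near $Q$. Let $\chi$ be a smooth even function supported in $[-\eta,\eta]$, with $\chi(t)=t^2/2$ near $0$. Let $\phi,\psi$ be the odd, positively homogeneous functions on $\E^d$ with
\[
\phi(\xi,-1)=\theta(\xi)\chi(\xi_1),\qquad\psi(\xi,-1)=\theta(\xi)\chi(|\xi'|),
\]
that vanish on the horizontal hyperplane. For small $\tau>0$ the functions
\[
h_K=h_M+\tau\phi+\tau\psi,\qquad h_H=h_M+\tau\phi-\tau\psi
\]
define $\mathcal C^\infty_+$ bodies with $DK=DH=2M$.

Let $z\in\bd DK$ have outer normal $u$. If $u\notin\supp\psi$, then $h_K=h_H$ near $\pm u$. If $u\notin\supp\phi$, then $h_K=h_{-H}$ near $\pm u$. In both cases localization gives $\GC(\{z\})$. Otherwise we may assume that $u=(\xi,-1)$ with $\xi\in Q$. Let $f_\pm$ and $k_\pm$ be the Legendre transforms of
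\[
1+\xi_1^2/2\pm\tau\chi(\xi_1)\qquad\text{and}\qquad|\xi'|^2/2\pm\tau\chi(|\xi'|).
\]
Near their points with normal $u$, the bodies $\pm K$ are the epigraphs of $f_\pm(s_1)+k_\pm(s')$, and the bodies $\pm H$ are the epigraphs of $f_\pm(s_1)+k_\mp(s')$. So for $y=(y_1,y',y_d)$ near $z$,
\[
g_K(y)=\int_{\R^{d-1}}\bigl(y_d-f_+(s_1)-k_+(s')-f_-(y_1-s_1)-k_-(y'-s')\bigr)_+\,\dd s .
\]
The substitution $s'\mapsto y'-s'$ turns this integral into $g_H(y)$. Thus $\GC(\bd DK)$ holds.

At $\xi=0$ the Hessian of $h_K(\xi,-1)$ is $1+\tau$ times the identity. The Hessians of $h_H(\xi,-1)$ and $h_{-H}(\xi,-1)$ both have the eigenvalue $1-\tau$. Hence $\LC$ fails at the point of $\bd K$ with normal $(0,-1)$.
\end{proof}

\section{Determination results for arbitrary planar bodies}

It remains to understand how the type can change along $\bd DK$. We begin by describing $K\cap(K+x)$ at a midpoint $x$.

\begin{lemma}\label{lens}
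Let $K\ne-K$ have a local symmetry $(\Gamma,-\Gamma)$. Let $p,q$ be the endpoints of $\Gamma$, put $x=p+q$, and let $\Sigma$ be the open strip between $p+\R x$ and $q+\R x$. Let $L$ be a convex body with $\pm\Gamma\subseteq\bd L$; if $\Gamma$ is a segment, assume that it is an edge of $L$. Then $L\cap\Sigma=K\cap\Sigma$, and
\[
L\cap(L+x)=\Lambda:=\conv\Gamma\cup(x-\conv\Gamma)\subseteq\Sigma\cup\{p,q\}.
\]
\end{lemma}

\begin{proof}
The two boundary lines of $\Sigma$ contain $p,-q$ and $q,-p$, respectively. Suppose one of them contained a further point of $\Gamma$. By reflection, each would then contain three points of $\bd K$ and would support $K$. So $\bd K$ would consist of $\pm\Gamma$ and $\pm[p,-q]$, contrary to $K\ne-K$. Hence $\relint\Gamma\subseteq\Sigma$.

Every chord of $L$ in $\Sigma$ parallel to $x$ runs from $-\Gamma$ to $\Gamma$. Thus $L\cap\Sigma=K\cap\Sigma$, and the part of $L\cap(L+x)$ in the closed strip is $\Lambda$. The length of the chords of $L$ parallel to $x$ is a concave function, equal to $|x|$ on the boundary lines. If $\Gamma$ is not a segment, it exceeds $|x|$ in $\Sigma$, and so is less than $|x|$ outside the closed strip. If $\Gamma$ is an edge of $L$, its line separates $L$ from $L+x$, and the intersection is $\Gamma$.
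\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{standing}
\GC(\bd DK)\quad\text{or}\quad\GC(X_0\cup\{o\})\quad\text{holds.}
\end{equation}
Let $\ell_L(u)$ be the length of $F_L(u)$. An edge $F_{DK}(u)$ has \emph{type} $\eps$ if $\ell_K(u)=\ell_{\eps H}(u)$. Equivalently, $\delta_\eps$ takes the same value at its two endpoints. Note that $\ell_K+\ell_{-K}=\ell_H+\ell_{-H}$.

\begin{lemma}\label{edges}
Every edge of $DK$ has a type. If it has only one type, then both its endpoints have that type.
\end{lemma}

\begin{proof}
Let $F_{DK}(u)$ be an edge, with $|u|=1$, and let $\bar x$ be its midpoint. If $\ell_K(u)$ or $\ell_{-K}(u)$ is zero, then any type of an endpoint is a type of the edge. Suppose both lengths are positive. The edges $F_K(u)$ and $F_K(-u)+\bar x$ are concentric, so slicing parallel to them gives
\[
\lim_{t\downarrow0}g_K(\bar x-tu)/t=\min\{\ell_K(u),\ell_{-K}(u)\},
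\]
and likewise for $H$. Hence the edge has a type whenever $\GC(\{\bar x\})$ holds.

It remains to treat the case in which $\GC(X_0\cup\{o\})$ holds and $\bar x\notin X_0$. Then $\ell_K(u)=\ell_{-K}(u)$, and we translate $K$ so that $F_K(u)=F_{-K}(u)$. Put $M=\frac12DK$. If $K=-K$, then $V(H)=V(K)=V(\frac12DH)$, so $H$ is a translate of $M=K$.

If $K\ne-K$, then $F_K(u)$ lies in the arc $\Gamma$ of a curved local symmetry with centre $o$ and midpoint $x\in X_0$. As $\pm\Gamma\subseteq\bd M$, Lemma~\ref{lens} gives $M\cap(M+x)=K\cap(K+x)=\Lambda$. The body $L=H\cap(H+x)$ satisfies
\[
\tfrac12DL+\tfrac12x\subseteq M\cap(M+x)=\Lambda,\qquad V(L)=g_H(x)=g_K(x)=V(\Lambda).
\]
By the Brunn--Minkowski theorem, $L$ is a translate of $\Lambda$. Each edge of $L$ lies in an edge of $H$ or of $H+x$ with the same outer normal. Therefore $\ell_{\pm H}(u)\ge\ell_K(u)$. Comparing sums, we get equality, and the first assertion is proved.

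For the second, suppose that the edge has only type $+$, while an endpoint $z$ has only type $-$. Translate the bodies so that $a_L(z)=q:=z/2$ for all $L\in\{\pm K,\pm H\}$. Near $q$ we have $H=-K$ and $-H=K$. The bodies $K$ and $-K$ differ in every neighbourhood of $q$, since $z$ does not have type $+$. Replacing $K,H$ by $-K,-H$ if necessary, we may assume
\[
\ell_K(u)=\ell_H(u)>\ell_{-K}(u)=\ell_{-H}(u).
\]
The smaller length is positive, because $-H=K$ near $q$. So $F_{-K}(u)=F_{-H}(u)=[p,q]$, where $p$ lies in the relative interior of $F_K(u)=F_H(u)$. The segments $\pm[p,q]$ form a local symmetry of $K$ of the kind retained in $X_0$. Its midpoint $x=p+q$ lies in $\relint F_{DK}(u)$. Thus $\GC(\{x\})$ holds in both cases of \eqref{standing}.

Call the distance from the line through $p$ and $q$ the \emph{height}. For small $\eta>0$, let $a$ and $b$ be the endpoints near $q$ of the chords of $K$ and of $-K$ at height $\eta$. For $H$ and $-H$ the corresponding points are $b$ and $a$. There are arbitrarily small $\eta$ with $a\ne b$. Exchanging $K$ and $H$ if necessary, we may assume that $a-b$ is a positive multiple of $p-q$. Put $v=b-p$ and $y=a+p$. The points
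\[
a,\qquad a-v=p+(a-b),\qquad a-y=-p,\qquad a-v-y=-b
\]
lie in $\bd K$, and $y\in\inter DK$ is close to $x$. By Lemma~\ref{par} there is a point $w$ with $w$, $w-v$, $w-y\in\bd H$. The points $w-v\in H$ and $y-w\in-H$ have the sum $2p+(a-b)$, which lies on the supporting line of $DK$ with normal $u$. Hence $w-v\in F_H(u)$ and $y-w\in[p,q]$.

It follows that $w$ is an endpoint of the chord of $H$ at height $\eta$. Since $v$ is close to $q-p$, it is the endpoint near $q$, that is, $w=b$. But then $y-w=p+(a-b)\notin[p,q]$, a contradiction. The case of opposite signs follows on replacing $H$ by $-H$.
\end{proof}

Let $Y$ be the compact set consisting of the extreme points of $DK$ and the midpoints of its edges. We give each such midpoint the types of its edge, and denote by $Y_\eps$ the set of points of $Y$ of type $\eps$. By Lemmas~\ref{types} and~\ref{edges}, $Y=Y_+\cup Y_-$. Extend $a_L$ and $\delta_\pm$ affinely along the edges to continuous functions on $\bd DK$.

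Suppose that an extreme point $z$ has type $\eps$. By the continuity of $a_K$ and the uniqueness of decompositions, all nearby extreme points have type $\eps$ and the same value of $\delta_\eps$. An edge whose midpoint is close enough to $z$ has both endpoints close to $z$, so it has type $\eps$ as well. Midpoints of edges are isolated in $Y$. Thus $Y_\eps$ is open in $Y$, and
\begin{equation}\label{const}
\begin{gathered}
\text{$\delta_\eps$ is constant on each arc $J$ of $\bd DK$ that has}\\
\text{extreme endpoints and satisfies $Y\cap\relint J\subseteq Y_\eps$.}
\end{gathered}
\end{equation}
In particular, if $Y=Y_\eps$, then $\delta_\eps$ is constant and $K$ is a translate of $\eps H$.

Suppose that $K$ and $H$ are not equivalent. Then $Y\setminus Y_+$ and $Y\setminus Y_-$ are disjoint, non-empty, compact and $o$-symmetric. A \emph{switch} is an open arc of $\bd DK$ that misses both sets and has one endpoint in each. Switches exist, they are pairwise disjoint, and there are finitely many of them.

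\begin{lemma}\label{switch}
Each switch gives rise to a local symmetry of $K$ with a midpoint $x\in X_0$ for which $\GC(\{x\})$ fails. Its centre is the value of $\frac12(\delta_++\delta_-)$ at any extreme point in the closure of the switch.
\end{lemma}

\begin{proof}
Let the endpoints of the switch be $y_1$, of type $+$ only, and $y_2$, of type $-$ only. If $y_i$ is extreme, put $z_i=y_i$. Otherwise let $z_i$ be the endpoint of the edge through $y_i$ that is reached first along the switch. Let $J$ be the closed arc from $z_1$ to $z_2$ in the closure of the switch. By \eqref{const}, $\delta_+$ and $\delta_-$ are constant on $J$. We translate $K$ and $H$ so that both vanish there. Then $a_L(z)=z/2$ for $z\in J$ and all $L\in\{\pm K,\pm H\}$.

If $y_1=z_1$, put $p=z_1/2$. Otherwise $y_1$ bisects an edge $[z_0,z_1]$ of $DK$. The corresponding faces of $K$ and $-K$ end at $z_1/2$ and have different lengths. They are also faces of $H$ and $-H$, respectively. Let $[p,z_1/2]$ be the shorter of the two, possibly a point. By Lemma~\ref{edges}, $z_0$ and $z_1$ have type $+$. Define $q$ in the same way at the other end. In all cases,
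\begin{equation}\label{ends}
H=K\ \text{ near }\pm p,\qquad H=-K\ \text{ near }\pm q .
\end{equation}
Since $y_1$ and $y_2$ have only one type each, $K$ and $-K$ differ in every neighbourhood of $p$ and in every neighbourhood of $q$.

The arc $\Gamma=[p,z_1/2]\cup\frac12J\cup[z_2/2,q]$ lies in the boundaries of $\pm K$, $\pm H$ and $\frac12DK$. If $J$ is a point, Lemma~\ref{edges} shows that $y_1$ and $y_2$ both bisect edges. This point then has both types, so $K=-K$ near $\frac12J$, and $\Gamma$ consists of two non-degenerate, non-parallel segments. Hence $\Gamma$ is always non-degenerate, and $o\in\inter K$. If $\Gamma$ is a segment, then $J$ is an edge, and $\Gamma=\frac12J$ is an edge of each of $\pm K,\pm H$. Since $\Gamma$ is a component of $\bd K\cap\bd(-K)$, the pair $(\Gamma,-\Gamma)$ is a local symmetry, and $x=p+q\in X_0$.

We apply Lemma~\ref{lens} to $\pm K$ and $\pm H$. Let $U_p,U_q$ be small open discs about $p,q$, with disjoint closures, such that \eqref{ends} holds on $\pm U_p$ and $\pm U_q$. Then $O=\Sigma\cup U_p\cup U_q$ is a neighbourhood of $\Lambda=x-\Lambda$. Put
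\[
\alpha=\one_{K\cap O},\qquad\beta=\one_{(-K)\cap O},\qquad
\phi=(\alpha-\beta)\one_{U_p},\qquad\psi=(\alpha-\beta)\one_{U_q}.
\]
The four bodies coincide in $\Sigma$. Therefore $\alpha-\beta=\phi+\psi$, and \eqref{ends} gives $\one_{H\cap O}=\alpha-\psi$ and $\one_{(-H)\cap O}=\beta+\psi$. By localization, near $x$ we have
\[
g_H-g_K=(\alpha-\psi)*(\beta+\psi)-\alpha*\beta=\phi*\psi .
\]
Consider the closed half-plane bounded by the line through $p,q$ that does not contain $o$. It meets each of $\pm K$ in $\conv\Gamma\subseteq\Sigma\cup\{p,q\}$. So it meets $\supp\phi$ exactly in $p$, and $\supp\psi$ exactly in $q$. By the theorem of supports, $x=p+q$ is an exposed point of $\conv\supp(\phi*\psi)$. Hence $x\in\supp(\phi*\psi)$, and $\GC(\{x\})$ fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both hypotheses imply \eqref{standing} and $\GC(X_0)$. By Lemma~\ref{switch} there is no switch, so $K$ and $H$ are equivalent.
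\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
\emph{II implies I.} Suppose that $H$ satisfies $\GC(X_1\cup\bd DK)$ and is not equivalent to $K$. Then $K$ is not centrally symmetric, for otherwise $Y_+=Y_-$. Counterclockwise, the switches alternate between two kinds, from $-$ to $+$ and from $+$ to $-$. The map $z\mapsto-z$ preserves each kind. So the switches can be listed in cyclic order as $W_1,\dots,W_{2k},-W_1,\dots,-W_{2k}$, with $W_1$ of the first kind.

Lemma~\ref{switch} attaches to $W_i$ a local symmetry whose midpoints lie outside $X_1\cup\bd DK$. It is therefore curved. For its arc $\Gamma$ and $u\in\omega(\Gamma)$, the extreme points of $F_{DK}(u)$ lie in $J$ and have both types, so they lie in $W_i$. Hence these $2k$ local symmetries are distinct and in cyclic order.

Let $\delta^i_\pm$ be the values of $\delta_\pm$ at the extreme points in $W_i$, with $i$ taken modulo $2k$. By \eqref{const} and the evenness of $\delta_\pm$, we have $\delta_+^{2j-1}=\delta_+^{2j}$ and $\delta_-^{2j}=\delta_-^{2j+1}$. So the centres $c_i=\frac12(\delta^i_++\delta^i_-)$ have alternating sum $o$. The family is balanced, and II fails.

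\emph{I implies II.} We extend the construction of \cite[Remark~11]{AB07}. Take a balanced family with no midpoint in $X_1$, and put $\Gamma_{i+2k}=\Gamma_i'$, with indices modulo $4k$. Choose $u_i\in\omega(\Gamma_i)$, not normal to an edge, with $u_{i+2k}=-u_i$. Define a measure $\mu$ as $\sigma_{-K}$ on the arcs $(u_i,u_{i+1})$ with $i$ odd, and as $\sigma_K$ elsewhere.

The integral of $u$ over $(u_i,u_{i+1})$ with respect to $\sigma_{\pm K}$ is the vector $F_{\pm K}(u_{i+1})-F_{\pm K}(u_i)$ turned through a right angle. Also $F_K(u_i)-F_{-K}(u_i)=2c_i$. Since the family is balanced, $\mu$ has centroid $o$. Its even part is that of $\sigma_K$. So $\mu=\sigma_H$ for a convex body $H$ with $DH=DK$. By the maximality of $\Gamma_i$, the measures $\sigma_K$ and $\sigma_{-K}$ differ on each arc $(u_i,u_{i+1})$. Hence $H$ is not equivalent to $K$.

Let $\Xi_i$ be the arc of $\bd K$ from the beginning of $\Gamma_i$ to the end of $\Gamma_{i+1}$. The area measures of $K$ and $(-1)^iH$ agree on $\omega(\Gamma_i)\cup[u_i,u_{i+1}]\cup\omega(\Gamma_{i+1})$ and on the opposite arc. Moreover, $\ell_{\pm H}\ge\min\{\ell_K,\ell_{-K}\}$, which accounts for any segments at the two ends of $\Xi_i$. So the boundary of $(-1)^iH$ contains translates of $\Xi_i$ and of $\Xi_{i+2k}$. The two translations are equal because $DH=DK$. Consequently, one translate of $(-1)^iH$ coincides with $K$ near $F_K(u)\cup F_K(-u)$ for all $u\in[u_i,u_{i+1}]$.

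By localization, $\GC(\bd DK)$ holds, and this covers the midpoints of flat local symmetries. For an arc $\Gamma$ of a curved local symmetry outside the family, $\omega(\Gamma)$ lies in some $[u_i,u_{i+1}]$. The translate above then coincides with $K$ near both arcs of this local symmetry. Lemma~\ref{lens} and localization give $g_K=g_H$ near its midpoints. Thus $\GC(X_1\cup\bd DK)$ holds, and I fails.
\end{proof}

\section{A genericity result}

The next proof uses the fact that the singular part of the second derivative of the covariogram contains information on parallel facets. This idea is due to Rataj \cite{R} and Bianchi \cite{B09a}.

\begin{lemma}\label{poly}
Let $P\subseteq\E^d$ be a $d$-polytope whose facets have outer unit normals $u_i$, areas $\lambda_i$, and diameters less than $r$. Suppose that no two facets are parallel, and that no non-empty proper subfamily of the vectors $\lambda_iu_i$ has sum $o$. If a convex body $H$ satisfies $g_H=g_P$ on $r\B^d$, then $H$ is equivalent to $P$.
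\end{lemma}

\begin{proof}
By \eqref{bright} and the injectivity of the cosine transform on even measures \cite{S}, we have $\sigma_H+\sigma_{-H}=\sigma_P+\sigma_{-P}$. So $H$ is a polytope with facet normals among the $\pm u_i$. The areas $\lambda_i^\pm$ of $F_H(\pm u_i)$ satisfy $\lambda_i^++\lambda_i^-=\lambda_i$.

Fix $u=u_i$, let $L$ be $P$ or $H$, and let $y\in u^\perp$. The length of $[\alpha,\beta]\cap[\alpha'+t,\beta'+t]$ equals
\[
(\beta-\alpha'-t)_+-(\beta-\beta'-t)_+-(\alpha-\alpha'-t)_++(\alpha-\beta'-t)_+ .
\]
We integrate this over the chords of $L$ and $L+y$ parallel to $u$. The jump of the derivative of $t\mapsto g_L(y+tu)$ at $0$ then comes only from pairs of facets of $L$ and $L+y$ lying in a common hyperplane. For almost all $y\in u^\perp$ every such hyperplane is orthogonal to $u$. The jump is then $-g_{F_L(u)}(y)-g_{F_L(-u)}(y)$, where the covariograms of faces are taken in dimension $d-1$. By continuity,
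\[
g_{F_H(u)}+g_{F_H(-u)}=g_{F_P(u)}\qquad\text{on }u^\perp\cap r\B^d .
\]
The right-hand side vanishes for $|y|=r$, and covariograms of convex sets are non-negative and non-increasing along rays. So the identity holds on all of $u^\perp$. Integrating it gives $(\lambda_i^+)^2+(\lambda_i^-)^2=\lambda_i^2$, whence $\lambda_i^+\lambda_i^-=0$.

Thus $\sigma_H$ has mass $\lambda_i$ at $\eps_iu_i$ for suitable signs $\eps_i$. Since $\sum\eps_i\lambda_iu_i=o=\sum\lambda_iu_i$, all the signs are equal. Minkowski's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
We use the category argument of \cite{GSW,BSV,AB07}. Let $\mathcal F_n$ be the class of bodies $K$ for which there is a convex body $H\subseteq n\B^d$ such that $g_H=g_K$ on $\frac1n\B^d$ and every body equivalent to $H$ has Hausdorff distance at least $1/n$ from $K$. Every exception to the theorem lies in some $\mathcal F_n$. Each $\mathcal F_n$ is closed in the space of convex bodies, by Blaschke's selection theorem and the continuity of $K\mapsto g_K$. Here the equality $V(H)=V(K)$ prevents the bodies $H$ from degenerating.

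Strictly convex bodies are dense, and a polytope sufficiently close to such a body has all facets of diameter less than $1/n$. Its vectors $w_i=\lambda_iu_i$ form a point of the linear space $\{\sum w_i=o\}$. The other two hypotheses of Lemma~\ref{poly} fail only on finitely many proper algebraic subsets of this space. By Minkowski's theorem they can therefore be achieved by an arbitrarily small change of the polytope. So, by Lemma~\ref{poly}, the complement of $\mathcal F_n$ is dense. Hence $\bigcup_n\mathcal F_n$ is meager.
\end{proof}

\end{document}
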